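\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dIP}{d^{\mathrm{IP}}_k}
\newcommand{\dAI}{d^{\mathrm{AI}}_k}

\title[Two Meetings Beat AI Clones]{A Short Proof that Two Meetings Beat Any Number of AI Clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A platform that compares AI clones can screen any number of candidates, but it sees each of them with error. \citet{Liang} proved that when personality has sufficiently many dimensions, the better of two people met in person is a closer match, in expectation, than the platform's recommendation from a pool of any size. This paper gives an elementary proof of that theorem in about a page. One reflection and one change of scale replace the Bessel functions, likelihood-ratio ordering and asymptotic expansions of the original. The proof also says how many dimensions suffice: $k\ge 3/(2\sigma^2)$, where $\sigma^2$ is the variance of the representation error. This threshold is optimal up to an additive constant.
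\end{abstract}

\maketitle

\section{Introduction}

Employers and dating services are beginning to delegate first conversations to AI representations of the people involved. Delegation removes the limit on how many candidates can be considered, at the price of judging each one through an inexact copy. \citet{Liang} models this tradeoff by placing candidates uniformly in the $k$-dimensional unit ball and perturbing their representations with Gaussian noise. Her main theorem says that for large $k$, two in-person meetings yield a better expected match than an AI platform of any size.

The difficulty in proving this is that the platform's pool may be arbitrarily large relative to $k$. Liang handles it by showing that the best case for the platform is a candidate whose representation coincides with that of the target. That step rests on a monotone likelihood ratio property, which she obtains from the noncentral chi density and properties of modified Bessel functions. She then identifies the best case with a truncated Gaussian vector, and expands its expected norm in $k$ by integrating by parts twice.

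This paper shows that these steps can be skipped. Whatever the platform observes about a candidate, the posterior probability that the candidate lies within distance $t$ of the target is at most
\[
t^{\,k-1/(2\sigma^2)},
\]
where $\sigma^2$ is the noise variance. The prior probability is $t^k$. So the platform's information is worth no more than the removal of $1/(2\sigma^2)$ dimensions from the problem. A second in-person meeting, on the other hand, is worth more than the removal of $k/3$ dimensions. The meeting therefore wins once $k\ge 3/(2\sigma^2)$.

Section \ref{sec:Model} recalls the model, Section \ref{sec:Main} states and discusses the results, and Section \ref{sec:Conclusion} concludes. The complete proof of the theorem is in Appendices \ref{app:Lemma} and \ref{app:Theorem}, and uses only Bayes' rule and calculus. Appendix \ref{app:Sharp}, which that proof does not need, shows that the threshold is nearly exact.

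\subsection{Related Literature}

The closest work is \citet{Liang}, which contains the only earlier proof of the theorem that I know of. The model, Proposition \ref{prop:Finite}, and Theorem \ref{thm:Two} with an unspecified threshold are hers. I also keep the elementary parts of her argument: the tail integral for in-person search, the reason that one meeting is not enough, and the use of Bayes' rule, which she applies at a perfectly matching representation and I apply at every representation. What is new here is the route through Lemma \ref{lem:Main}, together with the explicit threshold and its near-optimality.

The reflection in that lemma is a classical device from the study of Gaussian measures. Averaging over $x$ and $-x$ to produce a hyperbolic cosine is the usual proof of the inequality $\gamma(A+w)\ge e^{-\|w\|^2/2}\gamma(A)$ for a symmetric set $A$ and standard Gaussian measure $\gamma$. The inequality is often attributed to Borell; see \citet{VV} for an account. \citet[Lemma 3.1]{Pinelis} uses the monotonicity of the hyperbolic cosine to compare shifted and centered intervals as their length varies, which is a close one-dimensional relative of Lemma \ref{lem:Main}. Neither result is invoked below.

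Finally, \citet{DLX} carry Liang's noisy representations over to product search (I have not been able to consult their proofs), and \citet{Vandaele} study the related question of when noise makes nearest-neighbor relations uninformative in high dimensions.

\section{Model} \label{sec:Model}

\subsection{Setting}

A searcher, called Subject, wants a match as close as possible to a target located at the origin of $\mathbb{R}^k$. Candidates $X_1,X_2,\dots$ are independent and uniform on the unit ball $B_k$.

\emph{In-person search} reveals the true distances of $m$ candidates, so its expected outcome is
\[
\dIP(m)=\E\Big[\min_{1\le i\le m}\|X_i\|\Big].
\]

\emph{AI-mediated search} compares a representation $Y_{i0}=X_i+\varepsilon_{i0}$ of candidate $i$ with a representation $Y_{0i}=\varepsilon_{0i}$ of the target. The errors are $\mathcal{N}(0,\sigma^2I_k)$ with $\sigma^2>0$, and are independent of one another and of the candidates. Write
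\[
W_i=Y_{i0}-Y_{0i},\qquad a=\frac{1}{2\sigma^2}.
\]
The pairs $(X_i,W_i)$ are then i.i.d., and given $X_i=x$, the signal $W_i$ has distribution $\mathcal{N}(x,a^{-1}I_k)$. A platform with $n$ candidates recommends $i_n^*=\argmin_{1\le i\le n}\|W_i\|$, which is almost surely unique. Its expected outcome is
\[
\dAI(n)=\E\big[\|X_{i_n^*}\|\big].
\]

\subsection{Value of AI-Mediated Search}

The platform is valued by the number of meetings needed to beat it.

\begin{definition}[\citealp{Liang}]
The \emph{AI-equivalent sample size} is
\[
m_k^*=\min\big\{m\ge1:\ \dIP(m)<\dAI(n)\text{ for every }n\ge1\big\},
\]
where $m$ and $n$ are integers and $\min\emptyset=\infty$.
\end{definition}

\section{Main Results} \label{sec:Main}

Section \ref{sec:Limits} gives the statements, Section \ref{sec:Sketch} explains the argument, and Section \ref{sec:Discussion} records what else it yields.

\subsection{Limits of AI-Mediated Search} \label{sec:Limits}

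The first result is Liang's Proposition 1, which comes out as a by-product.

\begin{proposition} \label{prop:Finite}
For all $\sigma^2>0$ and $k\ge1$, we have $m_k^*<\infty$.
\end{proposition}

The second is her Theorem 1, with an explicit condition in place of the requirement that $k$ be sufficiently large.

\begin{theorem} \label{thm:Two}
For every $\sigma^2>0$ and every integer $k\ge \dfrac{3}{2\sigma^2}$, we have $m_k^*=2$.
\end{theorem}

\subsection{Proof Sketch} \label{sec:Sketch}

A random candidate's distance to the target has distribution function $t^k$ and mean $k/(k+1)$. The proof measures each search regime by how far it lowers the exponent $k$.

\subsubsection{The platform removes at most $a$ dimensions}
The following bound is all that is needed about AI-mediated search.

\begin{lemma} \label{lem:Main}
For all $k,n\ge1$ and $t\in(0,1]$,
\[
P\big(\|X_{i_n^*}\|\le t\big)\ \le\ t^k e^{a(1-t^2)/2}\ \le\ t^{k-a}.
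\]
\end{lemma}

A signal $w$ enters the posterior density only through the factor $e^{a\langle w,x\rangle}$. In an integral over a centered ball, this factor can be replaced by $\cosh(a\langle w,x\rangle)$, which can only fall when $x$ is scaled toward the origin. Now shrink the unit ball by the factor $t$. Its volume is multiplied by $t^k$, the hyperbolic cosine does not rise, and the remaining factor $e^{-a\|x\|^2/2}$ is multiplied by at most $e^{a(1-t^2)/2}$. Since the resulting bound holds for every $w$, selecting among signals cannot overcome it.

\subsubsection{A second meeting removes more than $k/3$ dimensions}
The exponent $2k/3$ corresponds to a mean distance of $2k/(2k+3)$. The better of two meetings has mean distance $2k/(2k+3+1/k)$, which is smaller. Two meetings thus beat the platform whenever $a\le k/3$.

\subsection{Discussion} \label{sec:Discussion}

\subsubsection{Accuracy of the threshold}
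The short argument gives up very little.

\begin{proposition} \label{prop:Sharp}
If $\dfrac{1}{\sigma^2}\le k\le\dfrac{3}{2\sigma^2}-13$, then $m_k^*\ge3$.
\end{proposition}

This range contains an integer whenever $\sigma^2\le 1/28$, so the threshold in Theorem \ref{thm:Two} is optimal up to an additive constant that does not depend on $\sigma$. At $\sigma=0.05$, two meetings suffice for every $k\ge600$ and do not suffice at $k=587$. Liang's simulation at this noise level finds a crossing near $k=150$, but it fixes the pool at $10{,}000$ candidates, whereas $m_k^*$ accounts for pools of every size.

\subsubsection{Rate of convergence}
For $k>a$, integrating Lemma \ref{lem:Main} gives $\dAI(n)\ge 1-1/(k+1-a)$, that is,
\[
\dIP(1)-\dAI(n)\le\frac{a}{(k+1)(k+1-a)}\qquad\text{for all }n.
\]
This is a finite-$k$ form of Liang's estimate that the platform improves on a random draw by only $O(1/k^2)$.

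\subsubsection{Other platforms}
The proof of Lemma \ref{lem:Main} never uses that $i_n^*$ minimizes $\|W_i\|$. It applies to any rule that picks a candidate using the vectors $W_1,\dots,W_n$ and independent randomness. It also covers each of the two variations of the model that Liang mentions. If one of the two errors $\varepsilon_{i0},\varepsilon_{0i}$ is removed, take $a=1/\sigma^2$. If instead the representations $Y_0=\varepsilon_0$ and $Y_i=X_i+\varepsilon_i$ are drawn once and reused, take $W_i=Y_i$ and $a=1/\sigma^2$, and regard $Y_0$ as the independent randomness. In either case $m_k^*=2$ for all $k\ge3/\sigma^2$.

\section{Conclusion} \label{sec:Conclusion}

Liang's theorem reduces to a comparison of two numbers. Noisy representations are worth at most $1/(2\sigma^2)$ dimensions however many of them are searched, while a second meeting is worth about a third of all dimensions. The first number is fixed by the accuracy of the technology, and the second grows with the complexity of the people being matched.

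\appendix

\section{Proofs of the Main Results}

\subsection{Proof of Lemma \ref{lem:Main}} \label{app:Lemma}

Fix $w\in\mathbb{R}^k$. By Bayes' rule, the density of $X_i$ given $W_i=w$ is proportional on $B_k$ to $e^{-a\|w-x\|^2/2}$. Hence $P(\|X_i\|\le t\mid W_i=w)=F(t)/F(1)$, where
\[
F(t)=\int_{\|x\|\le t}e^{a\langle w,x\rangle}\,e^{-a\|x\|^2/2}\,dx .
\]
Average the integrand over $x$ and $-x$, and substitute $x=ty$:
\[
F(t)=t^k\int_{B_k}\cosh\big(at\langle w,y\rangle\big)\,e^{-at^2\|y\|^2/2}\,dy .
\]
For $0<t\le1$ and $\|y\|\le1$,
\[
\cosh\big(at\langle w,y\rangle\big)\le\cosh\big(a\langle w,y\rangle\big)
\quad\text{and}\quad
e^{-at^2\|y\|^2/2}\le e^{a(1-t^2)/2}\,e^{-a\|y\|^2/2}.
\]
Therefore
\begin{equation} \label{eq:Posterior}
P\big(\|X_i\|\le t\mid W_i=w\big)=\frac{F(t)}{F(1)}\le t^ke^{a(1-t^2)/2}.
\end{equation}
The pairs $(X_i,W_i)$ are independent, so the same bound holds conditional on all of $W_1,\dots,W_n$. These signals determine $i_n^*$, so it holds for $X_{i_n^*}$ as well, and taking expectations gives the first inequality of the lemma. The second follows from $1-t^2\le-\ln (t^2)$. \qed

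\subsection{Proof of Theorem \ref{thm:Two}} \label{app:Theorem}

The hypothesis says that $k-a\ge 2k/3$. By Lemma \ref{lem:Main}, for every $n$,
\[
\dAI(n)=\int_0^1P\big(\|X_{i_n^*}\|>t\big)\,dt\ \ge\ \int_0^1\big(1-t^{2k/3}\big)\,dt=\frac{2k}{2k+3}.
\]
Since $P(\|X_i\|>t)=1-t^k$,
\begin{equation} \label{eq:Two}
\dIP(2)=\int_0^1(1-t^k)^2\,dt=1-\frac{2}{k+1}+\frac{1}{2k+1}=\frac{2k}{2k+3+1/k},
\end{equation}
which is strictly smaller. Thus $m_k^*\le2$. Finally, $m_k^*\ne1$ because $\dIP(1)=\E\|X_1\|=\dAI(1)$. \qed

\subsection{Proof of Proposition \ref{prop:Finite}}

Define $t_0\in(0,1)$ by $t_0^ke^{a/2}=1/2$. Lemma \ref{lem:Main} gives $P(\|X_{i_n^*}\|>t_0)\ge1/2$, and so $\dAI(n)\ge t_0/2$ for every $n$. Meanwhile $\dIP(m)=\int_0^1(1-t^k)^m\,dt\to0$ as $m\to\infty$. \qed

\section{Additional Results} \label{app:Sharp}

\subsection{Proof of Proposition \ref{prop:Sharp}}

The hypothesis is $2a\le k\le3a-13$. By the formula for the posterior density in Appendix \ref{app:Lemma}, the function $\mu(w)=\E[\|X_i\|\mid W_i=w]$ is bounded and continuous. The $W_i$ are i.i.d.\ with an everywhere positive density, so $W_{i_n^*}\to0$ in probability. Hence, as $n\to\infty$,
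\[
\dAI(n)=\E\big[\mu(W_{i_n^*})\big]\longrightarrow\mu(0)=\E[R],
\]
where $R$ has density proportional to $r^{k-1}e^{-ar^2/2}$ on $[0,1]$. (This limit is Liang's benchmark $\dAI(\infty)$.)

Let $D=1-R$ and $\delta=\E[D]$. For $j=1,2$, the function $r^k(1-r)^je^{-ar^2/2}$ vanishes at $0$ and $1$, so its derivative integrates to zero. This says that
\[
\E\big[(k+j-aR^2)D^j\big]=j\,\E\big[D^{j-1}\big].
\]
Since $k+2-aR^2\ge a$, the case $j=2$ gives $a\,\E[D^2]\le2\delta$. Since $R^2\ge1-2D$, the case $j=1$ then gives
\[
1\le(k+1-a)\delta+2a\,\E[D^2]\le(k+5-a)\delta\le\frac{2k+2}{3}\,\delta,
\]
where the last step uses $a\ge(k+13)/3$. By \eqref{eq:Two},
\[
1-\E[R]=\delta\ge\frac{3}{2k+2}>\frac{2}{k+1}-\frac{1}{2k+1}=1-\dIP(2).
\]
Thus $\dAI(n)<\dIP(2)\le\dIP(1)$ for all large $n$, and $m_k^*\ge3$. \qed

\end{document}
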